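\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\La}{{\mathcal{L}_a}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf The sharp Landau theorem for holomorphic mappings of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A holomorphic self-map $f$ of the unit disk with $f(0)=0$ and $|f'(0)|=a$ is injective in the disk of radius $\rho=(1-\sqrt{1-a^2})/a$ and covers the disk of radius $\rho^2$. The known extensions of this theorem of Landau to several complex variables, such as the one due to Chen and Gauthier, do not give the best radius of injectivity. We prove that Landau's radii are the exact ones in the unit ball of $\cc^n$, for all $n$, and in the unit ball of every complex Hilbert space. The role of $a$ is played by the least singular value of $Df(0)$ or, in finite dimension, by $|\det Df(0)|$. We also show that $\rho$ is the exact radius of starlikeness, and we characterize the extremal mappings in $\cc^n$. The main tool is an indefinite Pick inequality along a family of rational disks that avoid the origin. As an application, we obtain a sharp Schwarz--Pick lemma for mappings of the ball that fail to be injective.
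\end{abstract}

\section{Introduction}

Let $E\neq\{0\}$ be a complex Hilbert space, for instance $\cc^n$, and let
\[\B:=\{z\in E: |z|<1\}\]
be its unit ball. We write $\B_r:=r\B$, and we denote by $\D$ the unit disk of $\cc$. This work is concerned with the size of the ball in which a bounded holomorphic mapping can be inverted. The relevant class of mappings is the following.

\begin{definition}
For $a\in(0,1)$, let $\La(E)$ be the set of holomorphic mappings $f:\B\to\B$ such that $f(0)=0$, the differential $Df(0)$ is invertible, and $|Df(0)v|\geq a|v|$ for all $v\in E$.
\end{definition}

Throughout the paper we set
\[b:=\sqrt{1-a^2},\qquad \rho:=\frac{1-b}{a},\qquad F(\zeta):=\zeta\,\frac{a-\zeta}{1-a\zeta}.\]
In one variable the answer is classical. The statements on injectivity and covering below are due to Landau~\cite{landau}, and the one on starlikeness to Dieudonn\'e~\cite{dieudonne}. Starlike will always mean starlike with respect to $0$.

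\begin{theorem}[Landau, Dieudonn\'e]\label{classical}
Every $f\in\La(\cc)$ maps the disk $|\zeta|<\rho$ injectively onto a starlike domain that contains the disk $|\zeta|<\rho^2$. The function $F$ shows that neither radius can be increased.
\end{theorem}

In several variables, results of this kind have been studied along with Bloch's theorem, which holds there only for restricted classes of mappings. We mention the works of Takahashi~\cite{takahashi}, Hahn~\cite{hahn1,hahn2} and Liu~\cite{liu} in $\cc^n$, and the work of Harris~\cite{harris} in Banach spaces. Bloch radii and radii of starlikeness are estimated by means of the numerical range in~\cite{blrs}. The standard form of Landau's theorem in the ball is Theorem~2 of~\cite{chengauthier}, later extended to Hardy classes in~\cite{cpw}.

\begin{theorem}[Chen--Gauthier]\label{cg}
Let $E=\cc^n$ and let $f:\B\to\cc^n$ be holomorphic, with $f(0)=0$, $|f|<M$ and $|\det Df(0)|=\alpha>0$. Then $f$ is injective in the ball of radius $\alpha/(mM^n)$, and the image of this ball contains the ball of radius $\alpha^2/(2mM^{2n-1})$. Here $m\approx4.2$ is the minimum of $(2-r^2)/(r(1-r^2))$ on $(0,1)$.
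\end{theorem}

To our knowledge, the exact radius of injectivity has not been found for any $n\geq2$. Restricting $f$ to the complex lines through $0$ gives a sharp lower bound for $|f|$ and, in finite dimension, the covering radius then follows by a degree argument. Injectivity is harder, because two points with the same image need not lie on such a line. Nor is it a general fact that the one-variable radius persists: we will see that it does not in the polydisk of $\cc^3$. We prove that it does persist in the Euclidean ball.

The paper is organized in the following way. Section~\ref{sec:prelim} collects the consequences of the Schwarz lemma that we need and a criterion for starlikeness. In Section~\ref{sec:pick} we integrate the Schwarz--Pick inequalities of a circle of complex lines through $0$. The outcome is an inequality for the first-order behavior of $f$ along an analytic disk that avoids $0$. In Section~\ref{sec:sphere} we construct an explicit family of such disks, which reaches every non-radial direction at the points of $\partial\B_\rho$ and for which the inequality can be evaluated in closed form.

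These tools lead, in Section~\ref{sec:landau}, to our main result.

\begin{theorem}\label{main}
Let $f\in\La(E)$. Then the following properties hold.
\begin{enumerate}
\item The mapping $f$ sends $\B_\rho$ biholomorphically onto a starlike domain.
\item For $0<r\leq\rho$ we have $f(\B_r)\supseteq\B_{F(r)}$. In particular, $f(\B_\rho)\supseteq\B_{\rho^2}$.
\item Consider the conditions:
\begin{enumerate}
\item $f$ is not injective in $\B_r$ for any $r>\rho$;
\item for no $R>\rho^2$ does $f$ have a holomorphic right inverse $\B_R\to\B$ fixing $0$;
\item there are unit vectors $e,e'$ such that $f(\zeta e)=F(\zeta)e'$ for all $\zeta\in\D$.
\end{enumerate}
Then (c) implies (a) and (b). If $\dim E<\infty$, the three are equivalent.
\end{enumerate}
\end{theorem}

If we split $E=\cc\oplus E'$, the mapping
\begin{equation}\label{model}
(z_1,z')\mapsto(F(z_1),z')
\end{equation}
belongs to $\La(E)$ and satisfies (c). Thus $\rho$ and $\rho^2$ are optimal for every $E$ and every $a$. The sharp form of Theorem~\ref{cg} follows.

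\begin{corollary}\label{determinant}
Under the hypotheses of Theorem~\ref{cg}, set
\[r_0:=\frac{\alpha}{M^n+\sqrt{M^{2n}-\alpha^2}}.\]
Then $f$ maps $\B_{r_0}$ biholomorphically onto a starlike domain containing $\B_{Mr_0^2}$. Both radii are the best possible for all $n$, $M$ and $\alpha\in(0,M^n]$.
\end{corollary}

Each of these radii is more than twice its counterpart in Theorem~\ref{cg}. Moreover, $r_0\to1$ as $\alpha\to M^n$, whereas $\alpha/(mM^n)$ stays below $0.24$.

Finally, Section~\ref{sec:application} derives an invariant Schwarz--Pick lemma for non-injective mappings and discusses non-Euclidean norms.

\section{Preliminary material}\label{sec:prelim}

We will freely use the elementary relations
\[\rho^2=\frac{1-b}{1+b},\qquad a=\frac{2\rho}{1+\rho^2},\qquad \frac a2<\rho<a,\qquad F(\rho)=\rho^2,\qquad F'(\rho)=0.\]
Inner products are linear in the first variable.

\begin{definition}
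A holomorphic $f:\B\to\B$ is called \emph{$a$-normalized} if $f(0)=0$ and $Df(0)=aI$. It is called \emph{extremal} if, in addition, $f(\zeta e)=F(\zeta)e$ for some unit vector $e$ and all $\zeta\in\D$.
\end{definition}

If $f$ is $a$-normalized and $V:\cc^k\to E$ is a linear isometry, then $V^*\circ f\circ V$ is an $a$-normalized self-map of the ball of $\cc^k$. We call it a \emph{compression} of $f$.

For each $w\in\B$ there is an involutive automorphism $\Phi_w$ of $\B$ that exchanges $0$ and $w$. It is holomorphic near $\overline\B$, it maps the intersections of $\B$ with affine complex lines onto sets of the same kind, and
\begin{equation}\label{automorphism}
1-|\Phi_w(z)|^2=\frac{(1-|w|^2)(1-|z|^2)}{|1-\langle z,w\rangle|^2}.
\end{equation}
See Chapter~2 of~\cite{rudin}, whose formulas apply unchanged to Hilbert spaces. We also recall the Schwarz lemma: a holomorphic $\omega:\D\to\B$ with $\omega(0)=0$ satisfies $|\omega(\zeta)|\leq|\zeta|$, and equality at one point $\zeta\neq0$ forces $\omega(\zeta)\equiv\zeta e$ for a unit vector $e$.

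\begin{lemma}\label{slices}
Let $f$ be $a$-normalized and let $|e|=1$. Then, for all $\zeta\in\D$,
\begin{equation}\label{pointwise}
(1-|\zeta|^2)\,\big|\zeta-a\langle f(\zeta e),e\rangle\big|^2\leq b^2\big(|\zeta|^2-|f(\zeta e)|^2\big).
\end{equation}
Moreover, for $0<r<a$,
\begin{equation}\label{growth}
|\langle f(re),e\rangle|\geq F(r),
\end{equation}
and equality in~\eqref{growth} implies that $f$ is extremal.
\end{lemma}

\begin{proof}
The mapping $G(\zeta):=f(\zeta e)/\zeta$ has $|G|\leq1$ and $G(0)=ae$, so it takes values in $\B$. Hence $|\Phi_{ae}(G(\zeta))|\leq|\zeta|$, which is~\eqref{pointwise} in view of~\eqref{automorphism}.

Next, write $\varphi:=\langle G,e\rangle=(a-\omega)/(1-a\omega)$, where $\omega:\D\to\D$ fixes $0$. Then
\[|\varphi(r)|\geq\frac{a-|\omega(r)|}{1-a|\omega(r)|}\geq\frac{a-r}{1-ar},\]
with equality throughout only if $\omega(r)=r$. In that case $\omega(\zeta)\equiv\zeta$, so that $|G-\varphi e|^2\leq1-|\varphi|^2$ tends to $0$ at $\partial\D$. Therefore $G=\varphi e$, and $f$ is extremal.
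\end{proof}

The next lemma is a version of the usual criterion for starlikeness, see~\cite{suffridge}. We give the proof in the form that suits our setting.

\begin{lemma}\label{starlike}
Let $f$ be $a$-normalized and let $0<R<a$. Suppose that $Df(z)$ is invertible for $z\in\B_R$, that $Df(z)^{-1}$ is bounded on $\B_r$ for each $r<R$, and that
\[\re\langle Df(z)^{-1}f(z),z\rangle\geq0\qquad(z\in\B_R).\]
Then $f$ maps $\B_R$ biholomorphically onto a starlike domain. For $0<r<R$, the set $f(\B_r)$ contains the ball with center $0$ and radius $\inf_{|z|=r}|f(z)|$.
\end{lemma}

\begin{proof}
The vector field $-Df(z)^{-1}f(z)$ is holomorphic, and it is bounded and Lipschitz on each $\B_r$ with $r<R$. Along its trajectories $|z(t)|$ does not increase, so they exist for all $t\geq0$. They satisfy $f(z(t))=e^{-t}f(z(0))$, which shows that $f(\B_r)$ is starlike for $r\leq R$. By~\eqref{growth} we have $|f(z)|\geq(a-R)|z|$ in $\B_R$, whence $z(t)\to0$. If two points have the same image, then their trajectories eventually coincide, since $f$ is injective near $0$. By uniqueness of trajectories the two points are equal. Thus $f$ is biholomorphic in $\B_R$.

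Now let $|w|<\inf_{|z|=r}|f(z)|$ and $t_*:=\sup\{t\in[0,1]:tw\in f(\B_r)\}$. The path $t\mapsto f^{-1}(tw)\in\B_r$ has bounded derivative on $[0,t_*)$. It therefore converges to some $z_*\in\overline{\B_r}$ with $f(z_*)=t_*w$, and necessarily $|z_*|<r$. As $f(\B_r)$ is open, we get $t_*=1$ and $w\in f(\B_r)$.
\end{proof}

We end this section with some notation for the Hardy space $H^2$ of the disk. Its variable is denoted by $\xi$, its inner product by $(\cdot,\cdot)$ and its norm by $\|\cdot\|$. For $\varphi\in H^\infty$, let $T_\varphi$ be the operator of multiplication by $\varphi$. Then $T_\varphi^*x$ is the orthogonal projection of $\bar\varphi x\in L^2(\partial\D)$ onto $H^2$. The assignment $\varphi\mapsto T_\varphi^*$ is conjugate-linear and multiplicative, and for $x_0\in\cc$
\begin{equation}\label{jet}
T_\varphi^*(\xi+x_0)=\overline{\varphi(0)}\,(\xi+x_0)+\overline{\varphi'(0)}.
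\end{equation}
Given $\tau\in[0,1)$, we put
\begin{equation}\label{tk}
u:=1-\tau^2,\qquad t(\xi):=\frac{\xi+\tau}{1+\tau\xi},\qquad k(\xi):=\frac{\sqrt u}{1+\tau\xi}.
\end{equation}
Here $k$ is the normalized reproducing kernel at the zero of $t$. Consequently,
\[(x,k)=\sqrt u\,x(-\tau),\qquad T_\varphi^*k=\overline{\varphi(-\tau)}\,k,\qquad H^2=tH^2\oplus\cc k.\]

\section{A Pick inequality along analytic disks}\label{sec:pick}

We will read~\eqref{pointwise}, along the boundary of a suitable disk, as a bound for a vector-valued function with at most one pole. The Pick form of such a function has at most one negative square. This is a basic fact of the theory of Krein and Langer~\cite{kreinlanger}, which we phrase in the operator language of Sarason~\cite{sarason}.

\begin{lemma}\label{onepole}
Let $\Psi_0,\Psi_1,\Psi_2$ be holomorphic near $\overline\D$, with $|\Psi_1|^2+|\Psi_2|^2\leq|\Psi_0|^2$ on $\partial\D$. Suppose that $\Psi_0$ has a simple zero at $\xi_0\in\D$ and no other zero in $\overline\D$. Then the form
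\[Q(x):=\|T_{\Psi_0}^*x\|^2-\|T_{\Psi_1}^*x\|^2-\|T_{\Psi_2}^*x\|^2\]
is nonnegative on a subspace of $H^2$ of codimension one. If $\Psi_1(\xi_0)=\Psi_2(\xi_0)=0$, it is nonnegative on all of $H^2$.
\end{lemma}

\begin{proof}
Write $\Psi_0=B\,O$, where $B$ is the Blaschke factor vanishing at $\xi_0$ and $O$ has no zeros in $\overline\D$. Set $\psi_j:=\Psi_j/O$ and $x':=T_O^*x$. Since $|\psi_1|^2+|\psi_2|^2\leq1$ on $\partial\D$,
\[\|T_{\Psi_1}^*x\|^2+\|T_{\Psi_2}^*x\|^2=\|T_{\psi_1}^*x'\|^2+\|T_{\psi_2}^*x'\|^2\leq\|x'\|^2.\]
If $x'(\xi_0)=0$, then $x'\in BH^2$ and $\|x'\|=\|T_B^*x'\|=\|T_{\Psi_0}^*x\|$. This proves the first claim. For the second, repeat the displayed estimate with $\psi_j:=\Psi_j/\Psi_0$ and $x':=T_{\Psi_0}^*x$.
\end{proof}

\begin{proposition}\label{pick}
Let $f$ be an $a$-normalized self-map of the ball of $\cc^2$. Let $t,k$ be as in~\eqref{tk}, let $c,s>0$ satisfy $c^2+s^2=1$, and let $Z$ be holomorphic near $\overline\D$ with $0<|Z|<1$ on $\overline\D$. Consider the disk
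\[\gamma(\xi):=Z(\xi)\,\big(c,\,s\,t(\xi)\big)\]
and suppose that $Df(\gamma(0))\gamma'(0)=\mu f(\gamma(0))$ for some $\mu\in\cc$. Given $x_0\in\cc$ and $h_0\in H^2$, set
\[y:=\xi+x_0,\qquad y_\mu:=y+\bar\mu,\qquad g:=h_0-T_ZT_Z^*h_0.\]
Then
\begin{equation}\label{eq:pick}
|(T_Z^*y,g)|^2\leq\|T_Z^*y\|^2\big(b^2(h_0,g)+a^2J\big),
\end{equation}
where
\[J:=\frac{c^2|(y_\mu,g)|^2+s^2|(ty_\mu,g)|^2}{\|y_\mu\|^2}+s^2|(k,g)|^2.\]
\end{proposition}

\begin{proof}
Write $f\circ\gamma=(\varphi_1,\varphi_2)$ and define
\[A:=ct\varphi_1+s\varphi_2,\qquad C:=c\varphi_2-st\varphi_1,\qquad W:=tZ-aA.\]
On $\partial\D$ the vector $e:=(c,st)$ has unit length, and we have $A=t\langle f\circ\gamma,e\rangle$ and $|A|^2+|C|^2=|f\circ\gamma|^2$. So~\eqref{pointwise} reads
\[(1-|Z|^2)|W|^2\leq b^2\big(|Z|^2-|A|^2-|C|^2\big).\]
Any two vectors of a Hilbert space satisfy
\begin{equation}\label{lorentz}
\|x-ax'\|^2-\|x'-ax\|^2=b^2\big(\|x\|^2-\|x'\|^2\big).
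\end{equation}
Applying this to the numbers $tZ$ and $A$, we obtain
\[|A-atZ|^2+|bC|^2\leq|ZW|^2\qquad\text{on }\partial\D.\]
Also, $|aA|\leq a|Z|<|tZ|$ on $\partial\D$. By Rouch\'e's theorem $ZW$ has exactly one zero in $\overline\D$, which is simple and interior. Hence Lemma~\ref{onepole} applies to $\Psi_0=ZW$, $\Psi_1=A-atZ$ and $\Psi_2=bC$.

Let $\Delta:=I-T_ZT_Z^*$, a positive operator. We use~\eqref{lorentz} for the vectors $T_{tZ}^*x$ and $T_A^*x$, together with the equality
\[\|T_A^*x\|^2+\|T_C^*x\|^2=\|T_{t\varphi_1}^*x\|^2+\|T_{\varphi_2}^*x\|^2,\]
and find that the form of Lemma~\ref{onepole} is
\begin{equation}\label{form}
Q(x)=b^2\big(\|T_{tZ}^*x\|^2-\|T_{t\varphi_1}^*x\|^2-\|T_{\varphi_2}^*x\|^2\big)-(\Delta T_W^*x,T_W^*x).
\end{equation}

We claim that $Q(x)\geq0$ for some $x\in ty+\cc k$. If $\varphi_2(-\tau)=0$, then all three $\Psi_j$ vanish at $-\tau$, and we can take $x=ty$. Otherwise~\eqref{form} gives $Q(k)\leq-b^2|\varphi_2(-\tau)|^2<0$. By Lemma~\ref{onepole}, the plane spanned by $ty$ and $k$ contains a nonzero vector at which $Q\geq0$. This vector is not a multiple of $k$, and the claim follows by rescaling it.

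Fix such an $x$, so that $T_t^*x=y$. Let $w=(w_1,w_2):=f(\gamma(0))$. By hypothesis $\varphi_j(0)=w_j$ and $\varphi_j'(0)=\mu w_j$, so~\eqref{jet} gives $T_{\varphi_j}^*y=\bar w_jy_\mu$. It follows that, for some $\lambda\in\cc$,
\[T_{tZ}^*x=T_Z^*y,\qquad T_{t\varphi_1}^*x=\bar w_1y_\mu,\qquad T_{\varphi_2}^*x=\bar w_2\,ty_\mu+\lambda k.\]
The last equality holds because $T_t^*T_{\varphi_2}^*x=\bar w_2y_\mu$ and $\ker T_t^*=\cc k$. Setting $h:=T_W^*x$, we thus have
\begin{equation}\label{decomposition}
T_Z^*y=h+ac\,\bar w_1y_\mu+as\,\bar w_2\,ty_\mu+as\,\lambda k,
\end{equation}
while the inequality $Q(x)\geq0$ becomes
\begin{equation}\label{energy}
(\Delta h,h)+b^2\big(|w|^2\|y_\mu\|^2+|\lambda|^2\big)\leq b^2\|T_Z^*y\|^2.
\end{equation}
Take the inner product of~\eqref{decomposition} with $g=\Delta h_0$, and note that $|(h,g)|^2\leq(\Delta h,h)(h_0,g)$. The Cauchy--Schwarz inequality for the resulting sum of four terms, combined with~\eqref{energy}, yields
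\[|(T_Z^*y,g)|^2\leq b^2\|T_Z^*y\|^2\Big((h_0,g)+\frac{a^2}{b^2}J\Big),\]
which is~\eqref{eq:pick}.
\end{proof}

\section{The differential on the sphere of radius $\rho$}\label{sec:sphere}

We now choose the disks to which Proposition~\ref{pick} will be applied. Fix $\tau\in[0,1]$ and keep the notation $u=1-\tau^2$. The right-hand side of the equation
\begin{equation}\label{sigma}
b=(1-\sigma^2)\Big(1-\frac{\sigma^2\tau^2}{1+\sigma^2}\Big)
\end{equation}
decreases strictly from $1$ to $0$ as $\sigma$ runs through $[0,1]$. Thus~\eqref{sigma} has a unique solution $\sigma\in(0,1)$, which depends continuously on $\tau$. We define
\[\eta:=1-\sigma^2,\qquad\theta:=\frac{\tau}{1+\sigma^2},\qquad d:=\sigma^2\theta,\qquad\kappa:=1-d\tau,\]
so that
\[\theta+d=\tau,\qquad\theta-d=\eta\theta,\qquad b=\eta\kappa.\]
We also define
\[s:=\sqrt{\frac{\eta}{1+b}},\qquad c:=\sqrt{1-s^2},\qquad q:=s^2u.\]
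Equation~\eqref{sigma} can be written as $b(1+\sigma^2)=\eta(1+\sigma^2u)$. On the one hand, this gives $b\geq\eta/(1+\sigma^2)>1-2\sigma^2$, that is, $1+b>2\eta$. On the other hand, it gives $\sigma^2(1+b)-(1-b)=\eta\sigma^2u$. Therefore
\begin{equation}\label{sq}
s^2<\frac12,\qquad q=1-\frac{\rho^2}{\sigma^2}.
\end{equation}
Finally, let
\[Z(\xi):=\sigma\,\frac{1+\theta\xi}{1+d\xi}.\]
Since $0\leq d\leq\theta<1$ and $|1+d\xi|^2-\sigma^2|1+\theta\xi|^2=\eta(1-d\theta|\xi|^2)$, we have $0<|Z|<1$ on $\overline\D$. For $\tau<1$, the disk $\gamma=Z\cdot(c,st)$ has $\gamma(0)=p_\tau$ and $\gamma'(0)=v_\tau$, where
\[p_\tau:=\sigma(c,s\tau),\qquad v_\tau:=\eta\theta\,p_\tau+(0,\sigma su).\]
These two formulas make sense for $\tau=1$ as well. By~\eqref{sq}, $|p_\tau|^2=\sigma^2(1-q)=\rho^2$.

Up to isometries, our disks account for all non-radial directions.

\begin{lemma}\label{directions}
Let $p,v\in E$ be linearly independent, with $|p|=\rho$ and $\langle v,p\rangle\in\rr$. Then there exist $\tau\in[0,1)$ and a linear isometry $V:\cc^2\to E$ such that $Vp_\tau=p$ and $Vv_\tau$ is a nonzero real multiple of $v$.
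\end{lemma}

\begin{proof}
The second coordinate of $v_\tau$ is positive for all $\tau\in[0,1]$. So the real function $\tau\mapsto\langle v_\tau,p_\tau\rangle/(\rho|v_\tau|)$ is continuous. It equals $0$ at $\tau=0$ and $1$ at $\tau=1$. Hence it takes the value $|\langle v,p\rangle|/(\rho|v|)<1$ at some $\tau\in[0,1)$. After multiplying $v$ by a nonzero real number, the pairs $(p_\tau,v_\tau)$ and $(p,v)$ have the same Gram matrix.
\end{proof}

The following computation is the heart of the paper.

\begin{lemma}\label{oblique}
Let $f$ be an $a$-normalized self-map of the ball of $\cc^2$. Suppose that $Df(p_\tau)v_\tau=\mu f(p_\tau)$ with $\tau\in[0,1)$ and $\mu\in i\rr$. Then $\tau=0$ and $\mu=0$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{pick} with
\[y:=\xi+d-\theta,\qquad h_0:=\frac{\xi+2d}{\eta}.\]
Put $N:=\|y\|^2=1+(\theta-d)^2$ and $Y:=1-2d\theta$. From $u=1-(\theta+d)^2$ and $\kappa+2d^2=1-\eta d\theta$ we get
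\begin{equation}\label{NY}
N+u=2Y,\qquad 1-\eta(\kappa+2d^2)=\sigma^2N.
\end{equation}

Since $Z(0)=\sigma$ and $Z'(0)=\sigma(\theta-d)$, formula~\eqref{jet} gives $T_Z^*y=\sigma\xi$ and $T_Z^*(\xi+2d)=\sigma(\xi+\tau)$. Hence
\begin{align*}
g&=\frac{(\xi+2d)(1+d\xi)-\sigma^2(1+\theta\xi)(\xi+\tau)}{\eta(1+d\xi)}\\
&=\frac{d+(1-d\theta)\xi}{1+d\xi}=d+\frac{\kappa\xi}{1+d\xi}.
\end{align*}
In particular $(T_Z^*y,g)=\sigma\kappa$ and $b^2(h_0,g)=\eta\kappa^2(\kappa+2d^2)$. By~\eqref{NY}, inequality~\eqref{eq:pick} reduces to
\begin{equation}\label{necessary}
\kappa^2\sigma^2N\leq a^2J.
\end{equation}

Let us compute $J$. For $x\in H^2$ and $x^\flat(\xi):=(x(\xi)-x(0))/\xi$, we have $(x,g)=d\,x(0)+\kappa\,x^\flat(-d)$. As $t^\flat(\xi)=u/(1+\tau\xi)$ and $t(-d)=\theta/\kappa$, this gives
\[(1,g)=d,\qquad(\xi,g)=\kappa,\qquad(t,g)=d\tau+u=1-\theta\tau,\qquad(t\xi,g)=\theta.\]
Consequently,
\[(y,g)=Y,\qquad(ty,g)=d+\theta\tau(\theta-d)=\tau Y-u\theta.\]
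Moreover $g(-\tau)=-\theta$, so that $s^2|(k,g)|^2=q\theta^2$. All these inner products are real, as are the coefficients of $y$, while $\mu$ is purely imaginary. Therefore
\begin{equation}\label{mean}
J=\frac{NJ_0+|\mu|^2J_1}{N+|\mu|^2},
\end{equation}
where
\[J_0:=\frac{c^2Y^2+s^2(\tau Y-u\theta)^2}{N}+q\theta^2,\qquad J_1:=c^2d^2+s^2(d\tau+u)^2+q\theta^2.\]
Using $c^2+s^2\tau^2=1-q$ and~\eqref{NY}, we simplify these expressions:
\begin{align*}
NJ_0&=(1-q)Y^2+q\theta\big(\theta(u+N)-2\tau Y\big)=(1-q)Y^2-2qd\theta Y=Y(Y-q),\\
J_1&=(1-q)d^2+q(2d\tau+u+\theta^2)=(1-q)d^2+q(1+d^2)=d^2+q.
\end{align*}

We first show that $J_1<J_0$. This amounts to $d^2N+q(N+Y)<Y^2$. Now $d^2\leq\tau^2/4=(1-u)/4$, and $q<u/2$ by~\eqref{sq}. Since $N\geq1$,
\[d^2N+q(N+Y)<\frac{(1-u)N+u(3N+u)}{4}=\frac{N+2uN+u^2}{4}\leq\frac{(N+u)^2}{4}=Y^2.\]

We next evaluate $a^2J_0$. By~\eqref{sq}, $\sigma^2(Y-q)=\rho^2-2d^2$. Since $a^2\rho^2=(1-b)^2$ and $a^2=1-b^2$, we get $\sigma^2N\,a^2J_0=P_1P_2$ with
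\[P_1:=(1-b)Y,\qquad P_2:=1-b-2(1+b)d^2.\]
By~\eqref{NY} and~\eqref{sq},
\begin{align*}
\tfrac12(P_1+P_2)&=(1-b)(1-d\theta)-(1+b)d^2=\kappa-b(\kappa+2d^2)=\kappa\sigma^2N,\\
\tfrac12(P_1-P_2)&=(1+b)d^2-(1-b)d\theta=(1+b)d^2q=d^2\eta u.
\end{align*}
Hence
\begin{equation}\label{defect}
a^2J_0=\kappa^2\sigma^2N-\frac{(d^2\eta u)^2}{\sigma^2N}.
\end{equation}

By~\eqref{mean} we have $J\leq J_0$, with equality only if $\mu=0$. By~\eqref{defect} we have $a^2J_0\leq\kappa^2\sigma^2N$, with equality only if $d=0$, that is, $\tau=0$. Inequality~\eqref{necessary} forces equality in both.
\end{proof}

There remain the complex tangential direction, which corresponds to $\tau=0$, and the radial one. We deal with both in the proof of the next result.

\begin{theorem}\label{sphere}
Let $f:\B\to\B$ be $a$-normalized and let $|p|=\rho$. Suppose that there exist $v$ and $\mu$ with
\begin{equation}\label{bad}
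Df(p)v=\mu f(p),\qquad v\in E\setminus\{0\},\qquad\langle v,p\rangle\in\rr,\qquad\mu\in i\rr.
\end{equation}
Then $f$ is extremal.
\end{theorem}

\begin{proof}
We first prove that $p$ and $v$ are linearly dependent. Assume they are not. By Lemma~\ref{directions}, after passing to a compression we may suppose that $E=\cc^2$, $p=p_\tau$ and $v=v_\tau$. Lemma~\ref{oblique} gives $\tau=\mu=0$. Thus
\[\sigma^2=1-b=a^2c^2,\qquad c\sigma=\rho,\qquad\frac{\partial f}{\partial z_2}(\rho,0)=0.\]
Averaging $U^{-1}\circ f\circ U$ over the unitary matrices $U=\mathrm{diag}(1,e^{i\vartheta})$, we obtain the $a$-normalized mapping
\[\widetilde f(z)=\big(\varphi(z_1),z_2\psi(z_1)\big),\qquad\varphi:=f_1(\cdot,0),\quad\psi:=\frac{\partial f_2}{\partial z_2}(\cdot,0).\]
Here $\psi(0)=a$ and $\psi(\rho)=0$. Let
\[G(\zeta):=\frac{\widetilde f(c\zeta,s\zeta)}{\zeta}=\Big(\frac{\varphi(c\zeta)}{\zeta},\,s\psi(c\zeta)\Big).\]
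Then $G(0)=(ac,as)$ and $G(\sigma)=(w,0)$ for some $w\in\cc$. Inequality~\eqref{pointwise} for $\widetilde f$, with $e=(c,s)$ and $\zeta=\sigma$, says that
\[0\geq|1-acw|^2-b(1-|w|^2)=|w-ac|^2.\]
So $w=ac$, and equality holds in~\eqref{pointwise}. By the equality case of the Schwarz lemma, $G(\zeta)=\Phi_{ae}(\zeta e')$ for a unit vector $e'$. Thus $|G|=1$ on $\partial\D$, and $G$ takes its values in the complex line through $(ac,as)$ and $(ac,0)$. It follows that $\varphi(z_1)\equiv az_1$, and that $a^2c^2+s^2|\psi|^2=1$ on the circle $|z_1|=c$.

Since $\widetilde f$ maps $\B$ to itself, we conclude that
\[|\psi(z_1)|^2\leq\frac{1-a^2|z_1|^2}{1-|z_1|^2}\qquad(z_1\in\D),\]
with equality for $|z_1|=c$. The logarithms of the two sides then have the same gradient along that circle. As the right-hand side is radial, $z_1\psi'/\psi$ equals a constant $K$ there, whence $z_1\psi'=K\psi$ throughout $\D$. Evaluating at $0$ gives $K=0$. So $\psi$ is constant, which contradicts $\psi(0)\neq\psi(\rho)$.

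Therefore $v$ is a real multiple of $p$, and we may take $v=p$. Let $e:=p/\rho$ and $\chi(\zeta):=\langle f(\zeta e),e\rangle/\zeta$, a self-map of $\D$. Condition~\eqref{bad} implies $\rho\chi'(\rho)=(\mu-1)\chi(\rho)$. Since $|\mu-1|\geq1$, the Schwarz--Pick lemma gives
\[|\chi(\rho)|\leq\rho|\chi'(\rho)|\leq\rho\,\frac{1-|\chi(\rho)|^2}{1-\rho^2}.\]
Hence $|\chi(\rho)|\leq\rho$, that is, $|\langle f(\rho e),e\rangle|\leq F(\rho)$. By Lemma~\ref{slices}, $f$ is extremal.
\end{proof}

\begin{corollary}\label{inside}
If $f$ is $a$-normalized and $0<|p|<\rho$, then~\eqref{bad} has no solution.
\end{corollary}

\begin{proof}
Let $a':=2|p|/(1+|p|^2)<a$. The radius $\rho$ that corresponds to $a'$ is $|p|$. The mapping $(a'/a)f$ is $a'$-normalized, and it is not extremal, because its norm is bounded by $a'/a<1$. Condition~\eqref{bad} is the same for $f$ and for $(a'/a)f$, so Theorem~\ref{sphere} applies.
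\end{proof}

\section{Landau's theorem in the ball}\label{sec:landau}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
The operator $L:=aDf(0)^{-1}$ is an invertible contraction, so $L\circ f$ is $a$-normalized. The inverse $L^{-1}$ preserves starlike domains and satisfies $L^{-1}(\B_R)\supseteq\B_R$ for all $R$. Hence it suffices to prove properties {\it 1} and {\it 2} when $f$ is $a$-normalized.

\begin{enumerate}
\item Any vector $v$ can be multiplied by a unimodular constant so that $\langle v,p\rangle\in\rr$. Thus Corollary~\ref{inside}, with $\mu=0$, shows that $Df(p)$ is injective for all $p\in\B_\rho$.

Fix $r<\rho$. The $a$-normalized self-maps of the ball of $\cc^k$, for $k=1,2$, form compact families. So there is an $\varepsilon>0$ such that all of them satisfy
\[|Df(p)v|\geq\varepsilon|v|\qquad\text{for }|p|\leq r\text{ and all }v.\]
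By compressing to the span of $p$ and $v$, we see that the same estimate holds in $E$. Since $Df(0)$ is invertible, the method of continuity shows that $Df(p)$ is invertible for $|p|\leq r$, with $\|Df(p)^{-1}\|\leq1/\varepsilon$.

Let $X(z):=Df(z)^{-1}f(z)$ and let $0<|p|<\rho$. By~\eqref{growth}, $X(p)\neq0$. If we had $\re\langle X(p),p\rangle=0$, then $v=iX(p)$ and $\mu=i$ would solve~\eqref{bad}, against Corollary~\ref{inside}. Since $X(z)=z+O(|z|^2)$ near $0$, continuity along each radius gives
\begin{equation}\label{positive}
\re\langle X(p),p\rangle>0\qquad(0<|p|<\rho).
\end{equation}
Property {\it 1} now follows from Lemma~\ref{starlike} with $R=\rho$.

\item For $r<\rho$ the inclusion follows from Lemma~\ref{starlike} and~\eqref{growth}. Taking the union over $r<\rho$, we get $f(\B_\rho)\supseteq\B_{\rho^2}$.

\item Let $f\in\La(E)$ satisfy (c). Since $F'(\rho)=0$, the function $F$ is not injective near $\rho$, and (a) holds. Suppose that $S:\B_R\to\B$ were a holomorphic right inverse of $f$ with $S(0)=0$ and $R>\rho^2$. Then $S(F(\zeta)e')=\zeta e$ near $\zeta=0$. As $F([0,\rho])=[0,\rho^2]$, this identity extends to a neighborhood of $[0,\rho]$. Differentiating it at $\rho$ gives $0=e$, which is absurd. So (b) holds.

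Conversely, let $\dim E<\infty$ and suppose that (c) fails. Then $L\circ f$ is not extremal. Indeed, otherwise $f(\zeta e)=F(\zeta)e'$ with $e':=L^{-1}e$; here $|e'|\geq1$ because $L$ is a contraction, and $|e'|\leq1$ because $|f|<1$. To show that (a) and (b) fail, we may therefore assume that $f$ is $a$-normalized and not extremal.

By Theorem~\ref{sphere}, condition~\eqref{bad} has no solution for $|p|=\rho$ either. As in part~1, it follows that $Df(p)$ is invertible and that the inequality in~\eqref{positive} holds for $|p|=\rho$. By compactness of the sphere, Lemma~\ref{starlike} applies with some $R\in(\rho,a)$, so (a) fails. Moreover, $\min_{|z|=\rho}|f(z)|>\rho^2$ by Lemma~\ref{slices}. Thus $f(\B_\rho)$ contains a ball with center $0$ and radius larger than $\rho^2$, and (b) fails.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{determinant}]
By the Schwarz lemma, the singular values of $Df(0)/M$ are at most $1$. Their product is $a:=\alpha/M^n$, so each of them is at least $a$. If $a<1$, then $f/M\in\La(\cc^n)$ and $r_0=\rho$, and Theorem~\ref{main} applies. The mapping~\eqref{model} has Jacobian determinant $a$ at the origin, so its multiple by $M$ shows that both radii are optimal. If $a=1$, then $f/M$ is unitary by Cartan's uniqueness theorem, and the statement is trivial.
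\end{proof}

\section{A Schwarz--Pick lemma for non-injective mappings}\label{sec:application}

As an application, we give Theorem~\ref{main} an invariant form, in which the target may be the unit ball $\B'$ of another Hilbert space. Let $\delta(z,w):=|\Phi_z(w)|$ denote the pseudohyperbolic distance. For a holomorphic $f:\B\to\B'$, we set
\[\lambda_f(z):=\inf_{|v|=1}\big|D(\Phi_{f(z)}\circ f\circ\Phi_z)(0)v\big|.\]
This is the least factor by which $Df(z)$ stretches a tangent vector in the Kobayashi metrics. The Schwarz--Pick lemma gives $\lambda_f\leq1$, and any failure of injectivity improves this bound at every point.

\begin{theorem}\label{invariant}
Let $f:\B\to\B'$ be holomorphic and let $p_1,p_2\in\B$. Suppose either that $p_1\neq p_2$ and $f(p_1)=f(p_2)$, or that $p_1=p_2$ and $Df(p_1)$ is not injective. For $z\in\B$, let $r:=\max\{\delta(z,p_1),\delta(z,p_2)\}$. Then
\[\lambda_f(z)\leq\frac{2r}{1+r^2}.\]
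If $\B=\B'$ is the ball of $\cc^n$, then also
\[|\det Df(z)|\leq\frac{2r}{1+r^2}\left(\frac{1-|f(z)|^2}{1-|z|^2}\right)^{\frac{n+1}{2}}.\]
Both inequalities are sharp for every $r\in(0,1)$.
\end{theorem}

\begin{proof}
After composing with automorphisms, we may assume that $z=0$ and $f(0)=0$. Suppose that $2r/(1+r^2)<a<\lambda_f(0)$ for some $a$. Then $Df(0)$ has closed range, and it has a left inverse $L$ with $\|L\|\leq1/a$. The mapping $aL\circ f$ is $a$-normalized, so it is biholomorphic in $\B_\rho$ by Theorem~\ref{main}. This is impossible, since $|p_1|,|p_2|\leq r<\rho$.

In $\cc^n$, all singular values of $D(\Phi_{f(z)}\circ f\circ\Phi_z)(0)$ are at most $1$, so their product is at most $\lambda_f(z)$. The second inequality follows from $|\det D\Phi_w(0)|=(1-|w|^2)^{(n+1)/2}$. Equality holds in both for the mapping~\eqref{model}, with $z=0$ and $p_1=p_2=(\rho,0)$.
\end{proof}

The Euclidean structure cannot be dropped from Theorem~\ref{main}. For $a<1/2$, the mapping
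\[(z_1,z_2)\mapsto\big(az_1,\ az_2-4(1-a)z_1z_2\big)\]
sends the domain $|z_1|+|z_2|<1$ to itself and has differential $aI$ at $0$. Yet it has a critical point at $(r,0)$, where $r=a/(4(1-a))<a/2<\rho$.

A similar example exists in the polydisk $\D^3$. The Kaijser--Varopoulos polynomial $P(z):=2\sum_jz_j^2-(\sum_jz_j)^2$ satisfies $|P|\leq5$ there, see~\cite{varopoulos}. Let $x:=(1,e^{2\pi i/3},e^{4\pi i/3})$. Then
\[f(z):=az-\frac{1-a}{5}P(z)\,\bar x\]
is a self-map of $\D^3$ with $Df(0)=aI$. If $a<1/6$, it satisfies $Df(rx)\bar x=0$ for $r=5a/(12(1-a))<a/2<\rho$. This leaves the following question open.

\begin{problem}
Find the exact radius of injectivity, in the supremum norm, for the holomorphic self-maps of $\D^n$ with $f(0)=0$ and $Df(0)=aI$.
\end{problem}

\end{document}
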